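\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcU}{\mathcal U}
\newcommand{\wrt}{\,{\rm d}}

\begin{document}

\title[The endpoint of a multiplier theorem]{The endpoint of the multiplier
theorem of Coifman, Rubio de Francia and Semmes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$ and $1/q=1/p-1/2$. We consider the bounded functions whose
variation with respect to $t^q\log^a(1/t)$ is uniformly bounded on the dyadic
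intervals. They are all Fourier multipliers of $L^p(\R)$ exactly when $a>q/p$,
and all of weak type $(p,p)$ exactly when $a>q/p'$.
\end{abstract}

\maketitle

Write $T_m$ for the operator on $\R$ with Fourier multiplier $m$, and $S_I$ for
$T_m$ when $m$ is the characteristic function $\one_I$ of an interval $I$. Let
$\mcD$ consist of the dyadic intervals $\pm[2^n,2^{n+1})$, where $n\in\Z$. The
Littlewood--Paley inequality
\begin{equation}\label{f: LP}
\biggl\Vert\Bigl(\sum_{I\in\mcD}|S_If|^2\Bigr)^{1/2}\biggr\Vert_p
\le C_p\norm f_p
\end{equation}
holds when $1<p<\infty$. It leads to the theorem of Marcinkiewicz: a bounded
function whose variation on the intervals of $\mcD$ is uniformly bounded is a
multiplier of $L^p(\R)$.

J.-L.~Rubio de Francia \cite{RdF} extended \eqref{f: LP} to arbitrary disjoint
intervals when $p\ge2$. Coifman, Rubio de Francia and Semmes \cite{CRS} then
replaced variation by $q$-variation in the theorem of Marcinkiewicz, provided
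that $2\le q<\infty$ and $|1/p-1/2|<1/q$. This note is about the critical case.
By duality it is enough to consider $p<2$, and from now on
\[
1<p<2,\qquad \frac1q=\frac1p-\frac12=\frac12-\frac1{p'} .
\]
Rubio de Francia conjectured that his inequality survives for such $p$ if
$\ell^2$ is replaced by $\ell^{p'}$. This would have made $\sum c_I\one_I$ a
multiplier of $L^p(\R)$ for all disjoint intervals $I$ and all $(c_I)$ in
$\ell^q$. Cowling and Tao \cite{CT} disproved the conjecture, by superposing
intervals of many different lengths. Their example shows that a logarithm must
be lost at the endpoint, and our aim is to find out how large it is for
multipliers.

Given a bounded function $m$, let $\omega_N(m)$ be the supremum, over $I$ in
$\mcD$, of the distance in $L^\infty(I)$ from $m$ to the step functions with at
most $N$ steps. Put
\[
[m]_s=\norm m_\infty+
\Bigl(\sum_{N\ge1}\frac1N\bigl(N^{1/q}\omega_N(m)\bigr)^s\Bigr)^{1/s}.
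\]
Uniformly bounded $q$-variation gives only $\omega_N(m)=O(N^{-1/q})$. A step
function with $N$ steps and modulus at most $1$ has multiplier norm
$O(N^{1/q})$, as follows from the decomposition of Nazarov, Oberlin and Thiele
\cite{NOT}. Adding such bounds shows that the condition $[m]_1<\infty$ is
sufficient, and we know of no better result at the critical exponent. We
replace $1$ by any number less than $p$.

\begin{theorem}\label{t: main}
Let $m$ be a bounded function on $\R$.
\begin{enumerate}
\item[(a)] If $[m]_s<\infty$ for some $s$ in $[1,p)$, then $T_m$ is bounded on
$L^p(\R)$ and on $L^{p'}(\R)$.
\item[(b)] If $[m]_p<\infty$, then $T_m$ maps $L^{p,1}(\R)$ into $L^p(\R)$.
\item[(c)] If $[m]_{p'}<\infty$, then $T_m$ maps $L^p(\R)$ into
$L^{p,\infty}(\R)$.
\end{enumerate}
\end{theorem}

None of these exponents can be increased.

\begin{theorem}\label{t: sharp}
Let $s$ be $p$ or $p'$. Suppose that the numbers $\omega_N$ decrease to $0$ and
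that $\sum_N(N^{1/q}\omega_N)^s/N=\infty$. Then there is a bounded function
$m$, with $\omega_N(m)\le\omega_N$ for all $N$, for which the conclusion of
\textup{(b)} fails if $s=p$, and that of \textup{(c)} fails if $s=p'$.
\end{theorem}

In particular, (a) is false when $s>p$. We have not been able to decide whether
(a) holds when $s=p$. This case does not arise on the logarithmic scale, where
the answer is complete. Let $\Phi_a(t)=t^q\log^a(e+1/t)$. Denote by $V_{q,a}$
the class of bounded functions $m$ for which the sums
$\sum_i\Phi_a(|m(\xi_i)-m(\xi_{i-1})|)$ are bounded, uniformly over all $I$ in
$\mcD$ and all finite increasing sequences $(\xi_i)$ in $I$.

\begin{corollary}\label{c: variation}
Every function in $V_{q,a}$ is a multiplier of $L^p(\R)$ if and only if
$a>q/p$. Every function in $V_{q,a}$ is a multiplier of weak type $(p,p)$ if
and only if $a>q/p'$.
\end{corollary}

The condition $[m]_1<\infty$ would require $a>q$. Taking $a=0$, we see that the
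theorem of \cite{CRS} fails at the critical exponent even in weak form. For
related endpoint results near $L^1$, see Tao and Wright \cite{TW}.

Parts (b) and (c) of Theorem~\ref{t: main} follow quickly from estimates for
one step function. The substance is in (a). There we must prevent step
functions of many different complexities, acting on many different level sets
of $f$, from producing the same output. The example for (c) shows that this can
happen for one output. Proposition~\ref{p: key} shows that it cannot happen for
many outputs at once, and gives the next inequality.

We consider functions with values in a Euclidean space $\C^M$, with components
$f_\nu$; all constants are independent of $M$. Let $\mcU_N$ be the set of
families $u=(u_\nu)$ of step functions on $\R$, each with modulus at most $1$
and at most $N$ jumps, and let $T_uf=(T_{u_\nu}f_\nu)$.

\begin{theorem}\label{t: levels}
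Suppose that $\Lambda$ is a set of $L$ nonnegative integers, and that
$u^k\in\mcU_{2^k}$ for all $k$ in $\Lambda$. Then, for all $f$ in $L^2\cap L^p$
and $g$ in $L^2\cap L^{p'}$,
\[
\sum_{k\in\Lambda}2^{-k/q}\,|\ip{T_{u^k}f}{g}|
\le C_p\,L^{1/p}\log^2(L+1)\,\norm f_p\norm g_{p'} .
\]
\end{theorem}

Several ideas are borrowed. Lemma~\ref{l: tails} is a variant of the
multi-frequency Calder\'on--Zygmund decomposition of \cite{NOT}. The splitting
of a function into uniform, small and structured parts is modelled on Green's
arithmetic regularity lemma \cite{Gr}, and the use of the Hahn--Banach theorem
to obtain structure on the work of Gowers \cite{Go}. Random signs and
Rudin--Shapiro signs are the classical sources of counterexamples in this
subject.

\subsection{How far a step multiplier spreads a function}

We use the Fourier transform with $2\pi$ in the exponent. Define
\[
\norm h_U=\Bigl(\sum_\nu\norm{\hat h_\nu}_\infty^2\Bigr)^{1/2};
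\]
this is a norm, and $\norm h_U\le\norm h_1$. As usual, $3Q$ is the interval
concentric with $Q$ and three times as long.

\begin{lemma}\label{l: tails}
Let $E$ be a set with $|E|\le2^l$, and let $\mcQ$ be a finite family of
disjoint intervals such that $|E\cap Q|\le2^{1-\kappa}|Q|$ for all $Q$ in
$\mcQ$. Suppose that $h_Q\in L^2(Q)$ and
$\norm{h_Q}_U\le\theta\,2^{-l/2}|E\cap Q|$. Then, for all $u$ in $\mcU_N$ and
$\psi$ in $L^2$,
\[
\sum_{Q\in\mcQ}|\ip{T_uh_Q}{\one_{\R\setminus3Q}\,\psi}|
\le C\theta\,(2^{-\kappa}N)^{1/2}\norm\psi_2 .
\]
\end{lemma}

\begin{proof}
Fix $Q$, with centre $c$, and consider one component at a time, dropping the
indices $Q$ and $\nu$ from $h$ and $u$. Let $Z$ be the set of jumps of $u$, and
put
\[
\chi(\xi)=\max\bigl\{0,\min\{1,\,2-|Q|\operatorname{dist}(\xi,Z)\}\bigr\},
\qquad v=u(1-\chi),\qquad \tilde h=T_\chi h .
\]
Then $T_uh=T_u\tilde h+T_vh$. The function $v$ is Lipschitz, $v'=-u\chi'$, and
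\[
\norm\chi_2^2\le4N/|Q|,\qquad \norm{\chi'}_2^2\le4N|Q| .
\]
By Bernstein's inequality, the Fourier transform of $(\cdot-c)^rh$ is bounded
by $(|Q|/2)^r\norm{\hat h}_\infty$ when $r=0,1,2,\dots$. Now
\[
(x-c)\tilde h(x)=T_\chi[(\cdot-c)h](x)+\frac i{2\pi}T_{\chi'}h(x).
\]
Further, away from the origin, the kernel of $T_v$ is that of $T_{v'}$
multiplied by $i/(2\pi x)$. Expanding $(x-y)^{-1}$ in powers of $(y-c)/(x-c)$,
we find that
\[
(x-c)T_vh(x)=\frac i{2\pi}\sum_{r\ge0}(x-c)^{-r}\,T_{v'}[(\cdot-c)^rh](x)
\qquad\forall x\notin3Q .
\]
Write $w(x)=|Q|+|x-c|$. We apply the Plancherel theorem to each term, and then
sum the squares over the components, to obtain
\[
\norm{w\tilde h}_2+\norm{w\one_{\R\setminus3Q}T_vh}_2
\le C(N|Q|)^{1/2}\norm{h_Q}_U .
\]

Let $M_2F$ be the square root of the Hardy--Littlewood maximal function of
$|F|^2$. Then $\norm{F/w}_2\le C|Q|^{-1/2}\inf_QM_2F$. Since
\[
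\ip{T_uh}{\one_{\R\setminus3Q}\psi}
=\ip{T_vh}{\one_{\R\setminus3Q}\psi}+\ip{\tilde h}{T_u^*\psi}
-\ip{T_u\tilde h}{\one_{3Q}\psi},
\]
the left hand side has modulus at most $CN^{1/2}\norm{h_Q}_U\inf_QH$, where
$H=M_2\psi+M_2T_u^*\psi$. The sum over $Q$ is therefore at most
$CN^{1/2}\int WH$, where $W=\sum_Q\norm{h_Q}_U|Q|^{-1}\one_Q$. By the maximal
theorem, $\norm H_{2,\infty}\le C\norm\psi_2$, so
\[
\int WH\le t\norm W_1+Ct^{-1}\norm W_\infty\norm\psi_2^2\qquad\forall t>0 .
\]
As $\norm W_1\le\theta2^{l/2}$ and $\norm W_\infty\le\theta2^{1-\kappa-l/2}$,
the best choice of $t$ proves the lemma.
\end{proof}

A \emph{binary interval} is an interval $[r2^n,(r+1)2^n)$, where $r,n\in\Z$. We
call $\phi$ a \emph{block of order $l$ on $E$} if $E$ is a finite union of
binary intervals, $|E|\le2^l$, and $|\phi|\le2^{-l/2}\one_E$. In this case
$\norm\phi_2\le1$. For each integer $\kappa\ge1$, let $\mcQ_\kappa$ be the
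family of maximal binary intervals $Q$ such that $|E\cap Q|>2^{-\kappa}|Q|$.
This family is finite and disjoint, it covers $E$, and it refines
$\mcQ_{\kappa+1}$. Moreover,
\[
\sum_{Q\in\mcQ_\kappa}|Q|\le2^{l+\kappa}
\qquad\text{and}\qquad
|E\cap Q|\le2^{1-\kappa}|Q|\quad\forall Q\in\mcQ_\kappa .
\]

\begin{lemma}\label{l: size}
Let $\phi$ and $\psi$ be blocks of orders $l$ and $j$, let $u\in\mcU_{2^k}$,
where $k\ge0$, and put $d=j-l-k$. Then $|\ip{T_u\phi}\psi|\le1$, and if
$d\ge0$, then
\[
|\ip{T_u\phi}\psi|\le C(1+d)\,2^{-d/2}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\Omega_\kappa$ be the union of the intervals
$3Q$, where $Q\in\mcQ_\kappa$. These sets increase with $\kappa$, and
$\norm{\one_{\Omega_\kappa}\psi}_2\le C2^{(l+\kappa-j)/2}$.
Lemma~\ref{l: tails}, with $h_Q=\one_Q\phi$, shows that
$\norm{\one_{\R\setminus\Omega_\kappa}T_u\phi}_2\le C2^{(k-\kappa)/2}$. Divide
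$\R$ into $\Omega_{k+1}$, the sets $\Omega_{\kappa+1}\setminus\Omega_\kappa$
with $k<\kappa\le k+d$, and the complement of $\Omega_{k+d+1}$. Each piece
contributes at most $C2^{-d/2}$.
\end{proof}

\subsection{Why few pairs of blocks can interact strongly}

The next result says that the interactions between two sequences of blocks are
controlled by a matrix with square summable rows and a matrix with square
summable columns. The multiplier may be different for each pair.

\begin{proposition}\label{p: key}
For all integers $l$ and $j$, let $\phi_l$ and $\psi_j$ be blocks of orders $l$
and $j$. Let $n$ be a positive integer. Then there are nonnegative numbers
$A_{lj}$ and $B_{lj}$ such that
\[
\sup_l\sum_jA_{lj}^2\le Cn,\qquad \sup_j\sum_lB_{lj}^2\le Cn,
\]
and
\[
|\ip{T_u\phi_l}{\psi_j}|\le C2^{-n}+A_{lj}+B_{lj}
\]
whenever $j-l+n\ge0$ and $u\in\mcU_{2^{j-l+n}}$.
\end{proposition}

\begin{proof}
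We write $K=j-l$, $\phi=\phi_l$ and $\psi=\psi_j$, and suppose that $\phi$ and
$\psi$ are blocks on $E$ and $G$. The families $\mcQ_\kappa$ are those
associated to $E$. We say that a quantity is \emph{negligible} if it is
$O(2^{-n})$.

\medskip\noindent\emph{The definition of $A_{lj}$.}
For a binary interval $P$, let
\[
\mcC(P)=\bigl\{z\in L^2(P):\norm z_U\le2^{-3n}\,2^{-l/2}|E\cap P|\bigr\}.
\]
This is a closed convex set containing $0$. Let $\pi_P$ be its nearest point to
$\one_P\phi$, and put $D(P)=\norm{\one_P\phi-\pi_P}_2^2$. For all $z$ in
$\mcC(P)$,
\begin{equation}\label{f: projection}
\operatorname{Re}\ip{\one_P\phi-\pi_P}{z-\pi_P}\le0,
\qquad
\norm{z-\pi_P}_2^2\le\norm{\one_P\phi-z}_2^2-D(P).
\end{equation}
Taking $z=0$ gives
\begin{equation}\label{f: zero}
\norm{\pi_P}_2^2\le\norm{\one_P\phi}_2^2-D(P).
\end{equation}
If the binary intervals $P_r$ are disjoint, lie in $P$ and cover $E\cap P$,
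then $\sum_r\pi_{P_r}\in\mcC(P)$ by the triangle inequality, whence
\begin{equation}\label{f: merge}
\Bigl\Vert\pi_P-\sum_r\pi_{P_r}\Bigr\Vert_2^2\le\sum_rD(P_r)-D(P).
\end{equation}
Put $D_\kappa=\sum_{Q\in\mcQ_\kappa}D(Q)$ if $\kappa\ge1$, and
$D_\kappa=\norm\phi_2^2$ if $\kappa\le0$. These numbers do not depend on $j$.
They lie in $[0,1]$, and are nonincreasing in $\kappa$ by \eqref{f: zero} and
\eqref{f: merge}. Hence, if we define
\[
A_{lj}^2=D_{K-2n}-D_{K+7n},
\]
then $\sum_jA_{lj}^2\le9n$.

\medskip\noindent\emph{The definition of $B_{lj}$.}
Let $\mcR$ be the finite family of maximal binary intervals $R$ such that
$|G\cap3R|>2^{-5n}|R|$; it does not depend on $l$. Put $\psi_R=\one_{3R}\psi$.
By maximality, $|G\cap3R|\le2^{1-5n}|R|$, and so the maximal theorem gives
\begin{equation}\label{f: R}
\sum_{R\in\mcR}|R|\le C2^{j+5n},
\qquad
\sum_{R\in\mcR}\norm{\psi_R}_2^2\le C .
\end{equation}
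For each $R$ and each component $\psi_{R,\nu}$, put
$t_{R,\nu}=2^{-K/2}|R|^{1/2}\norm{\psi_{R,\nu}}_2$ and
\[
X_{R,\nu}=\bigl\{\xi:2^{-8n}t_{R,\nu}<|\hat\psi_{R,\nu}(\xi)|\le
t_{R,\nu}\bigr\},
\qquad
B_{lj}^2=\sum_{R\in\mcR}\sum_\nu\int_{X_{R,\nu}}|\hat\psi_{R,\nu}|^2 .
\]
Given $j$, $R$ and $\nu$, each $\xi$ lies in $X_{R,\nu}$ for at most $16n$
values of $l$. Therefore $\sum_lB_{lj}^2\le Cn$.

\medskip\noindent\emph{Discarding part of $\phi$.}
From now on $K\ge-n$ and $u\in\mcU_N$, where $N=2^{K+n}$. Consider the
intervals $Q$ in $\mcQ_{K+3n}$ that do not lie in any member of $\mcR$. They
satisfy $|G\cap3Q|\le2^{-5n}|Q|$, so that
\[
\sum_Q\norm{\one_{3Q}\psi}_2^2\le2^{-j}\,2^{-5n}\,2^{l+K+3n}=2^{-2n}.
\]
Together with Lemma~\ref{l: tails}, in which now
$(2^{-\kappa}N)^{1/2}=2^{-n}$, this shows that the restriction of $\phi$ to
these intervals makes a negligible contribution to $\ip{T_u\phi}\psi$.

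What remains is the restriction of $\phi$ to those $R$ in $\mcR$ that contain a
member of $\mcQ_{K+3n}$. For such an $R$, every member of $\mcQ_{K+3n}$ that
meets $R$ lies in $R$. We next discard the intervals for which
$|E\cap R|\le2^{-K-7n}|R|$. By \eqref{f: R}, the restriction of $\phi$ to these
has squared $L^2$ norm at most $C2^{-l-K-7n}2^{j+5n}=C2^{-2n}$, so it too is
negligible. Let $\mcR'$ be the family that is left. Then
\begin{equation}\label{f: density}
2^{-K-7n}|R|<|E\cap R|\le2^{1-K-3n}|R|\qquad\forall R\in\mcR'.
\end{equation}

Let $\pi^1=\sum_{R\in\mcR'}\pi_R$. Let $\pi^0$ be the sum of the $\pi_Q$ over
those $Q$ in $\mcQ_{K-2n}$ that lie in members of $\mcR'$, or $0$ if
$K-2n\le0$. Writing $h_R=\one_R\phi-\pi_R$, we have
\[
\sum_{R\in\mcR'}\one_R\phi=\pi^0+(\pi^1-\pi^0)+\sum_{R\in\mcR'}h_R .
\]
We treat the three terms in turn.

\medskip\noindent\emph{The uniform part.}
We apply Lemma~\ref{l: tails} to the summands of $\pi^0$, with $\theta=2^{-3n}$
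and $\kappa=K-2n$, and use \eqref{f: zero}. This gives
\[
|\ip{T_u\pi^0}\psi|
\le C2^{-3n/2}+\Bigl(\sum_{Q\in\mcQ_{K-2n}}\norm{\one_{3Q}\psi}_2^2\Bigr)^{1/2}
\le C2^{-3n/2}+\bigl(3\cdot2^{-2n}\bigr)^{1/2},
\]
which is negligible.

\medskip\noindent\emph{The small part.}
Let $\mcP$ consist of $\mcR'$ and those members of $\mcQ_{K+3n}$ that do not
lie in a member of $\mcR'$. This is a disjoint cover of $E$. It is refined by
$\mcQ_{K+3n}$, and refines $\mcQ_{K+7n}$ by \eqref{f: density}. Sum
\eqref{f: merge} over all $P$ in $\mcP$, taking the $P_r$ from $\mcQ_{K-2n}$;
if $K-2n\le0$, sum \eqref{f: zero} instead. We obtain
\[
\norm{\pi^1-\pi^0}_2^2\le D_{K-2n}-\sum_{P\in\mcP}D(P)
\le D_{K-2n}-D_{K+7n}.
\]
Thus $|\ip{T_u(\pi^1-\pi^0)}\psi|\le A_{lj}$.

\medskip\noindent\emph{The structured part.}
Clearly $\norm{h_R}_2\le\norm{\one_R\phi}_2$ and
$\norm{h_R}_U\le2^{1-l/2}|E\cap R|$. By \eqref{f: density} and
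Lemma~\ref{l: tails}, we may replace $\psi$ by $\psi_R$ in each term of
$\sum_R\ip{T_uh_R}\psi$, with a negligible total error. It therefore suffices
to show that
\begin{equation}\label{f: structured}
\sum_{R\in\mcR'}\sum_\nu\int_\R|\hat h_{R,\nu}|\,|\hat\psi_{R,\nu}|
\le C2^{-n}+B_{lj}.
\end{equation}

The sets $X_{R,\nu}$ contribute at most $B_{lj}$, by the Cauchy--Schwarz
inequality. The set where $|\hat\psi_{R,\nu}|>t_{R,\nu}$ contributes at most
$2^{K/2}|R|^{-1/2}\norm{\hat h_{R,\nu}}_\infty\norm{\psi_{R,\nu}}_2$. By
\eqref{f: R} and \eqref{f: density}, the sum of these numbers is at most
\[
C2^{K/2}\Bigl(\sum_{R\in\mcR'}\frac{\norm{h_R}_U^2}{|R|}\Bigr)^{1/2}
\le C2^{-3n/2}.
\]

It remains to consider the sets where $|\hat\psi_{R,\nu}|\le2^{-8n}t_{R,\nu}$.
By \eqref{f: projection} and \eqref{f: zero},
\[
\operatorname{Re}\ip{h_R}z\le\operatorname{Re}\ip{h_R}{\pi_R}
\le\norm{\one_R\phi}_2^2\le2^{-l}|E\cap R|\qquad\forall z\in\mcC(R).
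\]
Hence $|\ip z{h_R}|\le2^{3n-l/2}\norm z_U$ for all $z$ in $L^2(R)$. By the
Hahn--Banach and Riesz representation theorems, there are complex measures
$\mu_{R,\nu}$ on $\R$ such that
\[
h_{R,\nu}=\one_R\,\check\mu_{R,\nu},
\qquad
\Bigl(\sum_\nu\norm{\mu_{R,\nu}}^2\Bigr)^{1/2}\le2^{3n-l/2}.
\]
Thus $\hat h_{R,\nu}=\mu_{R,\nu}*\hat\one_R$, and this is a linear combination
of two modulated Hilbert transforms of measures. Kolmogorov's weak type theorem
shows that $\norm{\hat h_{R,\nu}}_{1,\infty}\le C\norm{\mu_{R,\nu}}$, whence
\[
\norm{\hat h_{R,\nu}}_{4/3}\le
C\norm{\mu_{R,\nu}}^{1/2}\norm{h_{R,\nu}}_2^{1/2}.
\]
On the set under consideration, the $L^4$ norm of $\hat\psi_{R,\nu}$ is at most
$(2^{-8n-K/2}|R|^{1/2})^{1/2}\norm{\psi_{R,\nu}}_2$. By H\"older's inequality
and \eqref{f: R}, these sets contribute at most
\[
C\Bigl(2^{-8n-K/2}\sum_{R,\nu}|R|^{1/2}\norm{\mu_{R,\nu}}
\norm{h_{R,\nu}}_2\Bigr)^{1/2}
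\le C\bigl(2^{-8n-K/2}\,2^{3n-l/2}\,2^{(j+5n)/2}\bigr)^{1/2},
\]
which is $C2^{-5n/4}$. This proves \eqref{f: structured}, and the proposition.
\end{proof}

\subsection{The proof of the multiplier theorem}

Constants may now depend on $p$ and $s$. By density, it is enough to prove
estimates for $\ip{T_uf}g$ when $f$ and $g$ are finite combinations of
characteristic functions of binary intervals. Let $f^*$ and $g^*$ be the
decreasing rearrangements of $|f|$ and $|g|$, and put
\[
\lambda_l=2^{l/p}f^*(2^{l-1}),\qquad \gamma_j=2^{j/p'}g^*(2^{j-1}).
\]
Then $\norm\lambda_{\ell^r}\le C\norm f_{p,r}$ and
$\norm\gamma_{\ell^r}\le C\norm g_{p',r}$ for the exponents $r$ used below.
Splitting $f$ over the sets where $f^*(2^l)<|f|\le f^*(2^{l-1})$, and $g$
likewise, we obtain finite sums
\[
f=\sum_l\lambda_l2^{-l/q}\phi_l,\qquad g=\sum_j\gamma_j2^{j/q}\psi_j,
\]
in which $\phi_l$ and $\psi_j$ are blocks of orders $l$ and $j$. If
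$u^k\in\mcU_{2^k}$, then
\begin{equation}\label{f: expand}
2^{-k/q}|\ip{T_{u^k}f}g|
\le\sum_{d\in\Z}\ \sum_{j-l=k+d}
\lambda_l\gamma_j\,2^{d/q}\,|\ip{T_{u^k}\phi_l}{\psi_j}| .
\end{equation}
Lemma~\ref{l: size} shows that
\begin{equation}\label{f: decay}
2^{d/q}\,|\ip{T_{u^k}\phi_l}{\psi_j}|\le C2^{-c|d|},
\end{equation}
where $c>0$ depends only on $p$.

\begin{proof}[Proof of Theorem~\ref{t: levels}]
We may suppose that $\norm\lambda_p=\norm\gamma_{p'}=1$. Choose an integer $n$,
comparable to $\log(L+1)$, such that $L2^{-cn}\le1$ and $L2^{-2n/p'}\le1$. Sum
\eqref{f: expand} over $k$ in $\Lambda$. By \eqref{f: decay} and H\"older's
inequality, the terms with $|d|>n$ contribute at most $CL2^{-cn}\le C$.

Fix $d$ such that $|d|\le n$, and write $l\sim j$ if the integer $k=j-l-d$ lies
in $\Lambda$. Each $l$ is related to $L$ values of $j$, and each $j$ to $L$
values of $l$. If $l\sim j$, then $0\le k\le j-l+n$, so
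Proposition~\ref{p: key} applies to $u^k$. Since $2/q+2/p'=1$, we may take a
weighted geometric mean of its bound and that of Lemma~\ref{l: size}, and find
that
\[
2^{d/q}\,|\ip{T_{u^k}\phi_l}{\psi_j}|
\le Cn^{2/q}\bigl(2^{-2n/p'}+A_{lj}^{2/p'}+B_{lj}^{2/p'}\bigr).
\]
We estimate the three resulting sums by H\"older's inequality. First,
\[
2^{-2n/p'}\sum_{l\sim j}\lambda_l\gamma_j\le2^{-2n/p'}L\le1 .
\]
Next,
\[
\sum_{l\sim j}\lambda_l\gamma_jB_{lj}^{2/p'}
\le\Bigl(\sum_{l\sim j}\lambda_l^p\Bigr)^{1/p}
\Bigl(\sum_{l,j}\gamma_j^{p'}B_{lj}^2\Bigr)^{1/p'}
\le CL^{1/p}n^{1/p'}.
\]
Finally, as $p-1<1$, we have
$\sum_{j:\,l\sim j}A_{lj}^{2(p-1)}\le CL^{2-p}n^{p-1}$ for each $l$, and so
\[
\sum_{l\sim j}\lambda_l\gamma_jA_{lj}^{2/p'}
\le\Bigl(\sum_{l\sim j}\lambda_l^pA_{lj}^{2(p-1)}\Bigr)^{1/p}
\Bigl(\sum_{l\sim j}\gamma_j^{p'}\Bigr)^{1/p'}
\le CL^{1/p}n^{1/p'}.
\]
Summing over $d$ gives the bound $CL^{1/p}n^{1+2/q+1/p'}=CL^{1/p}n^{1+1/p}$.
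\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
On each $I$ in $\mcD$, approximate $m$ to within
$\omega_{2^k}(m)+2^{-k}\norm m_\infty$ by a step function with $2^k$ steps, and
take successive differences. This gives uniformly convergent expansions
\[
m\one_I=\sum_{k\ge1}b_k2^{-k/q}u^k_I ,
\]
in which $u^k_I$ has modulus at most $1$ and at most $2^k$ jumps, while the
nonnegative numbers $b_k$ do not depend on $I$ and satisfy
$\norm b_s\le C[m]_s$.

Take scalar functions $F$ and $G$ whose Fourier transforms are smooth and
compactly supported in $\R\setminus\{0\}$. The vectors $f=(S_IF)_{I\in\mcD}$
and $g=(S_IG)_{I\in\mcD}$ have finitely many nonzero components, and
\begin{equation}\label{f: series}
|\ip{T_mF}G|\le\sum_{k\ge1}b_k\,2^{-k/q}|\ip{T_{u^k}f}g| .
\end{equation}
By \eqref{f: LP} and real interpolation, $\norm f_{p,r}\le C\norm F_{p,r}$ and
$\norm g_{p',r}\le C\norm G_{p',r}$.

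To prove (a), suppose that $\norm b_s=1$. For each integer $r\ge0$, there are
at most $2^{(r+1)s}$ values of $k$ such that $2^{-r-1}<b_k\le2^{-r}$.
Theorem~\ref{t: levels} therefore bounds \eqref{f: series} by
\[
C\sum_{r\ge0}2^{-r}\,2^{rs/p}(r+1)^2\,\norm F_p\norm G_{p'},
\]
and this series converges because $s<p$. Boundedness on $L^{p'}(\R)$ follows by
duality.

For (b) and (c), observe that \eqref{f: expand} and \eqref{f: decay} give
\[
\sum_kb_k2^{-k/q}|\ip{T_{u^k}f}g|
\le C\sup_d\sum_{k,l}b_k\lambda_l\gamma_{l+k+d}
\]
for the simple functions considered there. The right hand side is at most
$C\norm b_p\norm\lambda_1\norm\gamma_{p'}$, and also at most
$C\norm b_{p'}\norm\lambda_p\norm\gamma_1$. By density, \eqref{f: series} is
bounded by both $C[m]_p\norm F_{p,1}\norm G_{p'}$ and
$C[m]_{p'}\norm F_p\norm G_{p',1}$, as required.
\end{proof}

\subsection{Counterexamples at the critical exponents}

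Let $\chi$ be one of the two periodic functions $1$ and
$\operatorname{dist}(\cdot,\Z)$, and let $(a_k)$ be a summable sequence of
nonnegative numbers. Our examples are built from the functions
\begin{equation}\label{f: example}
m(\xi)=\one_{[0,1)}(\xi)\sum_{k\ge0}a_k\,\epsilon_k(\xi)\,\chi(2^k\xi),
\end{equation}
where $\epsilon_k$ is constant, and equal to $0$ or $\pm1$, on each binary
interval of length $2^{-k}$.

\medskip\noindent\emph{Failure of strong type.}
Suppose that $\sum_k(2^{k/q}a_k)^p=\infty$, and let all the values of all the
$\epsilon_k$ be independent random signs. Write $\sigma(x)^2$ for the mean of
$|\check m(x)|^2$. The Fourier transform of $\one_{[0,1)}\chi$ does not vanish
on $[1/4,1/2]$, so $\sigma(x)\ge c\,a_k2^{-k/2}$ when
$2^{k-2}\le x\le2^{k-1}$. Consequently $\int\sigma^p=\infty$.

By the Paley--Zygmund inequality, $|\check m(x)|^2\ge\sigma(x)^2/2$ with
probability at least $1/12$, for each $x$. If $\check m$ were almost surely in
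$L^p(\R)$, then $\norm{\check m}_p$ would be bounded on an event of probability
at least $23/24$, and integrating over this event would give
$\int\sigma^p<\infty$. Hence $\check m\notin L^p(\R)$ for some choice of signs.
Translate this function $m$ to $[1,2)$. Testing on a Schwartz function whose
Fourier transform is $1$ on $[1,2]$ shows that $T_m$ does not map $L^{p,1}(\R)$
into $L^p(\R)$.

\medskip\noindent\emph{Failure of weak type.}
Suppose that $\sum_k(2^{k/q}a_k)^{p'}=\infty$. Denote the binary digits of
$\xi$ by $\xi_1,\xi_2,\dots$, and put
\[
\rho_k(\xi)=\one_{[0,1)}(\xi)\,(-1)^{\xi_1\xi_2+\dots+\xi_{k-1}\xi_k}.
\]
The values of $\rho_k$ on the binary intervals of length $2^{-k}$ are the
Rudin--Shapiro signs, so
\begin{equation}\label{f: RS}
|\check\rho_k(x)|\le C2^{-k/2}\min\{1,2^k/|x|\}.
\end{equation}
Fix $K$, and let $g=\check\rho_K$; then $\norm g_{p',1}\le C2^{-K/q}$. When
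$1\le k<K$, let $F_k$ be the function with Fourier transform
$\rho_k(\xi)\chi(2^k\xi)\hat g(\xi)$. On $[0,1)$,
\[
\rho_k(\xi)\rho_K(\xi)=(-1)^{\xi_k\xi_{k+1}}\rho_{K-k}(2^k\xi\bmod1).
\]
Averaging over the first $k$ digits, we see that
\[
F_k(2^kr)=\int_0^{1/2}\chi(t)\,\rho_{K-k-1}(2t)\,e^{2\pi irt}\wrt t
\qquad\forall r\in\Z .
\]
The $\ell^2$ norm of this sequence is a positive constant. Its $\ell^p$ norm is
at most $C2^{(K-k)/q}$, by \eqref{f: RS} and the absolute convergence of the
Fourier series of $\chi$. By H\"older's inequality, its $\ell^{p'}$ norm is at
least $c2^{-(K-k)/q}$. Since $\hat F_k$ is supported in $[0,1]$, the
Plancherel--P\'olya inequality gives
$\norm{F_k}_{p'}\ge c2^{k/q}\norm g_{p',1}$.

As $p'\ge2$, the mean of $\norm{\sum_k\pm a_kF_k}_{p'}^{p'}$ over all choices
of signs is at least $\sum_k\norm{a_kF_k}_{p'}^{p'}$. So there is a function
$m_K$ of the form \eqref{f: example}, with $\epsilon_k=\pm\rho_k$ when
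$1\le k<K$ and $\epsilon_k=0$ otherwise, such that
\[
\norm{T_{m_K}g}_{p'}\ge
c\Bigl(\sum_{1\le k<K}(2^{k/q}a_k)^{p'}\Bigr)^{1/p'}\norm g_{p',1}.
\]
Put $m(\xi)=\sum_{K\ge2}m_K(2^{-K}\xi-1)$. The summands are supported in
different members of $\mcD$. Dilating and modulating the test functions $g$, we
see that $T_m$ is unbounded from $L^{p',1}(\R)$ to $L^{p'}(\R)$. As $m$ is
real, duality shows that $T_m$ is not of weak type $(p,p)$.

\begin{proof}[Proof of Theorem~\ref{t: sharp}]
Take $\chi=1$ and $a_k=\omega_{2^k}-\omega_{2^{k+1}}$. If $2^K\le N<2^{K+1}$,
then the terms of \eqref{f: example} with $k\le K$ add up to a step function
with $2^K$ steps, and the sum of the others has modulus at most
$\omega_{2^{K+1}}\le\omega_N$. Thus both examples satisfy
$\omega_N(m)\le\omega_N$. Further,
\[
2^{K/q}\omega_{2^K}=\sum_{k\ge K}2^{(K-k)/q}\,2^{k/q}a_k .
\]
The left hand side does not lie in $\ell^s$, so $\sum_k(2^{k/q}a_k)^s=\infty$
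by Young's inequality, and the appropriate example applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: variation}]
Suppose that $m\in V_{q,a}$, that $I\in\mcD$ and that $0<\varepsilon<1$. The
function $m$ has one-sided limits in $I$. Working from left to right, divide
$I$ into maximal open intervals on which $m$ stays within $\varepsilon$ of its
limit at their left end. Each interval but the last gives rise to an increment
of $m$ greater than $\varepsilon$, and the increments from alternate intervals
may be taken not to overlap. There are therefore at most
$C/\Phi_a(\varepsilon)$ intervals, and so
\[
\omega_N(m)\le CN^{-1/q}\log^{-a/q}(N+1).
\]
Hence $[m]_s<\infty$ when $a>q/s$, and both sufficiency statements follow from
Theorem~\ref{t: main}.

Conversely, let $s$ be $p$ or $p'$, and suppose that $a\le q/s$. Take
$\chi=\operatorname{dist}(\cdot,\Z)$ and $a_k=2^{-k/q}(k+1)^{-1/s}$, so that
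$\sum_k(2^{k/q}a_k)^s=\infty$. If $m$ is of the form \eqref{f: example} and
$|\xi-\xi'|=\delta\le1$, then
\[
|m(\xi)-m(\xi')|\le\sum_ka_k\min\{1,2^k\delta\}
\le C\delta^{1/q}\log^{-1/s}(2/\delta).
\]
It follows that $\Phi_a(|m(\xi)-m(\xi')|)\le C|\xi-\xi'|$, with a constant
independent of the $\epsilon_k$. The corresponding example therefore lies in
$V_{q,a}$.
\end{proof}

\end{document}
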